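\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ol}{\overline}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A criterion for subsets of resonance sets of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a set in the lower half-plane consists of resonances of some Schr\"odinger operator with compactly supported potential if and only if it avoids a logarithmic neighborhood of the real line and the sum of its Poisson kernels is bounded. We also find the minimal length of the support for smooth and for square integrable potentials.
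\end{abstract}
\maketitle

\section{Introduction}
Let $q\in L^1(\R_+)$, $\R_+=[0,\infty)$, be a real potential with compact support. Denote by $\psi(z,x)$ the solution of
\[
-\psi''+q\psi=z^2\psi,\qquad x\ge0,
\]
that equals $e^{izx}$ to the right of $\supp q$. The entire function $w(z)=\psi(z,0)$ is the \emph{Jost function} of the operator $-d^2/dx^2+q$. Its zeros in the lower half-plane $\Cm_-$ are the \emph{resonances}, and they form a multiset $\Res(q)$. Since $q$ is real, $\Res(q)$ is \emph{symmetric}, that is, invariant under $z\mapsto-\bar z$. See \cite{DZ} for the general theory.

Two restrictions on the location of resonances are known. First, they stay outside a logarithmic neighborhood of the real line, see \cite{Hit,BBP}. For smooth potentials every such neighborhood contains only finitely many of them, see \cite[Section 4.6]{DZ}, while jumps of the potential produce strings of resonances along logarithmic curves, see \cite{Zw} and the recent paper \cite{Cun}. Second, the function
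\[
P_\Lambda(x)=\sum_{\lambda\in\Lambda}\frac{|\Im\lambda|}{|x-\lambda|^2},\qquad x\in\R,
\]
is bounded for $\Lambda=\Res(q)$, see \cite{BBP} and \cite[Section 6]{BG}. The inequality $P_\Lambda(0)<\infty$ is the Blaschke condition.

In the opposite direction, E.~Korotyaev \cite{Kor} described all Jost functions and showed that finitely many resonances can be moved freely. M.~Zworski \cite{Zw} found a potential with infinitely many purely imaginary resonances. Yu.~Belov and P.~Gubkin \cite{BG} asked which sets $\Lambda\subset\Cm_-$ are contained in $\Res(q)$ for some $q$. They proved that this is so for Blaschke sets in an angle $\{-\Im z\ge C|\Re z|\}$, and for subsets of $\{-\Im z\ge C|z|^{\beta}\}$ with counting function $n_\Lambda(r)\ls r^\alpha$, $\alpha<\beta$. They also showed that the answer may be negative in the domain $\{-\Im z\ge\tau(|z|)\}$ if $n_\Lambda$ is allowed to grow faster than $\tau$. As far as we know, these are the best results on the question so far.

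We give a complete answer: the two known restrictions are the only ones. Throughout the paper $\Lambda$ is an infinite multiset in $\Cm_-$ with finitely many points in every bounded set. Sums and inclusions take multiplicities into account, and all potentials are real.

\begin{Thm}\label{T1}
There exists a compactly supported $q\in L^1(\R_+)$ with $\Lambda\subset\Res(q)$ if and only if
\begin{equation}\label{adm}
\sup_{x\in\R}\,\sum_{\lambda\in\Lambda}\frac{|\Im\lambda|}{|x-\lambda|^2}<\infty
\qquad\text{and}\qquad
\liminf_{\lambda\in\Lambda,\ |\lambda|\to\infty}\frac{|\Im\lambda|}{\log|\lambda|}>0 .
\end{equation}
\end{Thm}

Sets satisfying \eqref{adm} will be called \emph{admissible}. The smallest symmetric set containing an admissible set is again admissible, so the remaining theorems are stated for symmetric sets. The first of them shows that outside a thin neighborhood of the real line the resonances can be prescribed exactly.

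\begin{Thm}\label{T2}
Let $\Lambda$ be symmetric and admissible. For every integer $m\ge0$ and every $\delta>0$ there exists a compactly supported $q\in C^m(\R_+)$ without bound states such that
\[
\Lambda\subset\Res(q),\qquad \Res(q)\setminus\Lambda\subset\{z\colon -\Im z\le\delta\log(1+|\Re z|)\}.
\]
\end{Thm}

Next we ask how short the support can be. For $p=1,2$ put
\[
\ell_p(\Lambda)=\inf\{\ell>0\colon \Lambda\subset\Res(q)\text{ for some }q\in L^p(\R_+)\text{ with }\supp q\subset[0,\ell]\},
\]
and define two characteristics of the set,
\[
D=D(\Lambda)=\limsup_{|x|\to\infty}P_\Lambda(x),\qquad
E=E(\Lambda)=\inf\Big\{\ell>0\colon\sum_{\lambda\in\Lambda}|\lambda|^2e^{-4\ell|\Im\lambda|}<\infty\Big\}.
\]
An admissible set satisfies $\sum|\lambda|^{-2}<\infty$. Hence $D$ and $E$ are finite for it, and $E=0$ exactly when $|\Im\lambda|/\log|\lambda|\to\infty$.

\begin{Thm}\label{T3}
A symmetric set $\Lambda$ is contained in $\Res(q)$ for some compactly supported $q\in C^\infty(\R_+)$ if and only if $P_\Lambda$ is bounded and $|\Im\lambda|/\log|\lambda|\to\infty$. In this case $\ell_1(\Lambda)=D$, and for every $\ell>D$ the smooth potential can be chosen with support in $[0,\ell]$.
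\end{Thm}

For a general admissible set the length is determined by the Blaschke product of $\Lambda$ and its distributional Fourier transform,
\[
B(z)=\prod_{\lambda\in\Lambda}\frac{1-z/\lambda}{1-z/\bar\lambda},\qquad
b(s)=\frac1{2\pi}\int_\R\ol{B(x)}\,e^{-isx}\,dx .
\]

\begin{Thm}\label{T4}
Let $\Lambda$ be symmetric and admissible, and let $\ell>0$, $\ell\ne D$. A potential $q\in L^2(\R_+)$ with $\supp q\subset[0,\ell]$ and $\Lambda\subset\Res(q)$ exists if and only if $b'\in L^2(2\ell,\infty)$. In particular,
\[
\ell_2(\Lambda)=\inf\{\ell>0\colon b'\in L^2(2\ell,\infty)\}.
\]
\end{Thm}

The last theorem gives the best possible bounds for this quantity in terms of $D$ and $E$.

\begin{Thm}\label{T5}
For every symmetric admissible set $\Lambda$ we have $\ell_1(\Lambda)\le\ell_2(\Lambda)\le2\ell_1(\Lambda)$ and
\begin{equation}\label{bounds}
\max(D,E)\le\ell_2(\Lambda)\le\Psi(D,E):=\inf_{0<t<1}\frac{E+D\artanh t}{t}.
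\end{equation}
The two bounds coincide if $DE=0$. For any prescribed values $D,E>0$ there is a set with $\ell_2(\Lambda)=\max(D,E)$, and there is a set with $\ell_1(\Lambda)=\ell_2(\Lambda)=\Psi(D,E)$.
\end{Thm}

We end the introduction with several remarks.
\begin{itemize}
\item The sets in both existence theorems of \cite{BG} satisfy $\sum|\Im\lambda|^{-1}<\infty$. So $D=0$ by dominated convergence, and Theorem \ref{T3} realizes them by smooth potentials with arbitrarily short support. By Theorem \ref{T2}, every symmetric Blaschke set in an angle is the set of \emph{all} resonances of some potential in that angle.

\item Let $\tau$ be increasing, with $\log r\ls\tau(r)$ and $\tau(2r)\ls\tau(r)$ for large $r$. Then every Blaschke set $\Lambda\subset\{-\Im z\ge\tau(|z|)\}$ with $n_\Lambda(r)\ls\tau(r)$ is admissible. Indeed, the points with $|x|/2<|\lambda|<2|x|$ contribute at most $n_\Lambda(2|x|)/\tau(|x|/2)$ to $P_\Lambda(x)$, and the others at most $4P_\Lambda(0)$. This matches the negative result of \cite{BG} and includes the borderline case $\alpha=\beta<1$.

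\item Unlike the sets in \cite{BG}, admissible sets may have positive density. An example is $\{k-iy_k\}_{k\in\mathbb Z}$ with arbitrary $y_k\asymp\log(2+|k|)$.

\item Theorem \ref{T1} also holds for operators on the whole line, see Remark \ref{line}.

\item Two finer questions about the length remain open. We do not decide whether the value $\ell=D$ is attained. When $E>0$, we have an exact formula for $\ell_2$ but in general only the above bounds for $\ell_1$.
\end{itemize}

\section{Jost functions}
We put $a=2\ell$ throughout. Points of $\ol{\Cm_-}$ are written as $z=x-iy$, and points of $\Lambda$ as $\lambda=\alpha-i\beta$. For a function $f$ let $f^\sharp(z)=\ol{f(-\bar z)}$, and call $f$ symmetric if $f^\sharp=f$. The Hardy spaces in $\Cm_\pm$ are denoted by $H^2_\pm$; for their standard properties see \cite{Gar}.

We need the following part of Korotyaev's description of Jost functions, rescaled to an arbitrary interval. The full statement is also reproduced in \cite[Section 4]{IK}.

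\begin{Thm}[{\cite[Theorem 1.1]{Kor}}]\label{TK}
The Jost function of a potential $q\in L^1(\R_+)$ with $\supp q\subset[0,\ell]$ has the form
\begin{equation}\label{K}
w(z)=1+\int_0^{a}K(s)e^{izs}\,ds,
\end{equation}
where $K$ is real, absolutely continuous on $\R_+$, and vanishes on $[a,\infty)$. Conversely, every function of this form without zeros in $\ol{\Cm_+}$ is the Jost function of such a potential.
\end{Thm}

Integration by parts in \eqref{K} gives
\begin{equation}\label{west}
|w(z)-1|+|w'(z)|\ls\frac{e^{ay}}{1+|z|},\qquad z=x-iy\in\ol{\Cm_-}.
\end{equation}
The next lemma is standard, and we include the argument for completeness.

\begin{Lem}\label{reg}
In Theorem \ref{TK}, $q\in L^2(\R_+)$ if and only if $K'\in L^2(\R_+)$, and $q\in C^m(\R_+)$ if and only if $K\in C^{m+1}(\R_+)$.
\end{Lem}
\begin{proof}
By \cite[Section 3.1]{Mar} we have $K(2s)=L(s,s)$, where $L$ is continuous on $\{0\le r\le s\}$, vanishes for $s\ge\ell$, and satisfies
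\[
L(s,r)=\frac12\int_s^\infty q(\sigma)\,d\sigma+\int_s^\infty\!\!\int_0^r q(\sigma-\rho)L(\sigma,\rho)\,d\rho\,d\sigma .
\]
Differentiating along the diagonal, we get for almost all $s$
\[
2K'(2s)+\frac{q(s)}2=\int_0^\infty q(\sigma)L(s+\sigma,s)\,d\sigma-\int_0^sq(\sigma)L(s,s-\sigma)\,d\sigma .
\]
The right-hand side is continuous and compactly supported, which proves the claims for $L^2$ and for $m=0$. If $q\in C^j$, then the integral equation gives $L\in C^{j+1}$, so the right-hand side is in $C^{j+1}$. The lemma follows by induction.
\end{proof}

For an integer $N\ge1$, let $\J(\ell,N)$ be the class of symmetric entire functions $w$ such that
\[
|w(z)|\ls e^{a\max(0,-\Im z)}\ \text{ in }\Cm,\qquad x^Nw(x)-p(x)\in L^2(\R)
\]
for some monic polynomial $p$ of degree $N$. Part (c) of the following lemma is the way of moving finitely many zeros used in \cite{Kor} and \cite{BG}.

\begin{Lem}\label{class}
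\textup{(a)} The Jost function of $q\in L^2(\R_+)$ with $\supp q\subset[0,\ell]$ belongs to $\J(\ell,1)$.

\textup{(b)} A function $w\in\J(\ell,N)$ has finitely many zeros in $\ol{\Cm_+}$. If it has none, then it is the Jost function of some $q\in L^2(\R_+)$ with $\supp q\subset[0,\ell]$, and $q\in C^{N-2}(\R_+)$ if $N\ge2$.

\textup{(c)} Let $Q_1,Q_2$ be monic polynomials of equal degree with symmetric zero sets. If $w\in\J(\ell,N)$ and $w/Q_1$ is entire, then $wQ_2/Q_1\in\J(\ell,N)$.
\end{Lem}
\begin{proof}
For (a), integrate by parts in \eqref{K} and use Lemma \ref{reg}.

In (b), the Paley--Wiener theorem gives \eqref{K} with a real $K\in L^2(0,a)$, which we extend by zero. Hence $w\to1$ at infinity in $\ol{\Cm_+}$. For suitable constants $c_j$ the function
\[
(1+|x|)^N\Big(w(x)-1-\sum_{j=1}^Nc_j(x+i)^{-j}\Big)
\]
is in $L^2(\R)$. So on $(0,\infty)$ the function $K$ differs from an element of $W^{N,2}(\R)$ by $e^{-s}$ times a polynomial. Thus $K\in W^{N,2}(0,\infty)\subset C^{N-1}(\R_+)$, and we apply Theorem \ref{TK} and Lemma \ref{reg}.

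Part (c) holds because $Q_2/Q_1$ is symmetric, analytic at infinity, and equal to $1$ there.
\end{proof}

In particular, the zeros of $w\in\J(\ell,N)$ in $\ol{\Cm_+}$ can always be moved to the point $-i$. So to realize $\Lambda$ it is enough to find a function in $\J(\ell,N)$ that vanishes on $\Lambda$.

\section{Outline of the proofs}
In \cite{BG} the Jost function is built by a Lagrange series, which requires lower bounds for an auxiliary entire function near the points of $\Lambda$. We use the Blaschke product instead and estimate it only between $\Lambda$ and the real line. There $|B(x-iy)|$ behaves like $e^{-2yP_\Lambda(x)}$. So for $a>2D$ the function $e^{iaz}B(z)$ grows exponentially as $z$ moves down from $\R$, until $z$ comes close to $\Lambda$.

Take a zero-free function $\phi$ that decays like a power of $|z|$, and let $u=\phi\,e^{iaz}B$. Then $u$ is small near $\R$. By the second condition in \eqref{adm} there is enough room for $u$ to become large before $\Lambda$ is reached. Thus $1+u$ is close to $1$ near $\R$, and is relatively close to $u$ along a curve above $\Lambda$. We glue the three functions $1$, $1+u$ and $u$ into one entire function by the usual $\bar\partial$-method for the multiplicative Cousin problem, see \cite{Hor}. Its zeros are the points of $\Lambda$ and the zeros of $1+u$ near the real line. This proves the existence parts of Theorems \ref{T1}--\ref{T3}.

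For Theorem \ref{T4} we start from the interpolation problem $g(\lambda)=\lambda$ of \cite{BG}. We solve it first in the Hardy space, and then pass to the Paley--Wiener space by means of a Toeplitz operator, following the approach of Hru\v s\v c\"ev, Nikolskii and Pavlov \cite{HNP}.

\section{Blaschke products. The necessary conditions}
We write $P=P_\Lambda$ and put
\[
d(x)=\dist(x,\Lambda),\qquad A(t)=\frac{\artanh t}{t},\quad 0<t<1.
\]
The function $A$ increases, and $A(0+)=1$. The function $d$ is Lipschitz, and $\beta\ge d(\alpha)$ for every $\alpha-i\beta\in\Lambda$. Considering the points with $|\lambda|\le|x|/2$ and $|\lambda|>|x|/2$ separately, we see that
\begin{equation}\label{dlog}
\liminf_{|x|\to\infty}\frac{d(x)}{\log|x|}\ge\liminf_{|\lambda|\to\infty}\frac{|\Im\lambda|}{\log|\lambda|},
\end{equation}
and that $d(x)\to\infty$ if $|\Im\lambda|\to\infty$. Under the Blaschke condition the series for $P$ converges locally uniformly, so $P$ is bounded if and only if $D<\infty$. If $\Lambda$ is symmetric, then so are $B$ and $d$.

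\begin{Lem}\label{Best}
Let $\Lambda$ satisfy the Blaschke condition. For $x\in\R$ and $0<y<d(x)$ we have
\[
\frac{2yP(x)}{1+y^2/d(x)^2}\le-\log|B(x-iy)|\le2yP(x)\,A\big(y/d(x)\big).
\]
\end{Lem}
\begin{proof}
Fix $\lambda=\alpha-i\beta\in\Lambda$ and put $r=|x-\lambda|$, $p=\beta/r^2$. Then $p\le1/r\le1/d(x)$. For $z=x-iy$,
\[
\log\left|\frac{z-\bar\lambda}{z-\lambda}\right|=\frac12\log\frac{r^2+y^2+2y\beta}{r^2+y^2-2y\beta}=\artanh\frac{2yp}{1+y^2/r^2}.
\]
This is at least $2yp/(1+y^2/d(x)^2)$ and at most
\[
\artanh\frac{2yp}{1+y^2p^2}=2\artanh(yp)\le2yp\,A\big(y/d(x)\big).
\]
It remains to sum over $\lambda$.
\end{proof}

\begin{Lem}\label{Dlem}
Suppose that $|\Im\lambda|\to\infty$ and that $f=e^{-iaz}+G$ vanishes on $\Lambda$ for some $G\in H^2_-$. Then $\Lambda$ satisfies the Blaschke condition and $D\le a/2$.
\end{Lem}
\begin{proof}
The function $f$ is a nonzero element of $(z-i)H^2_-$. Hence the Blaschke condition holds and $k=f/B\in(z-i)H^2_-$. On $\R$ we have $\log|k|\le|G|$, so
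\[
\log|k(x-i)|\le\frac1\pi\int_\R\frac{|G(s)|\,ds}{1+(x-s)^2}\to0,\qquad|x|\to\infty .
\]
Also $G(x-i)\to0$, so $|f(x-i)|\to e^{-a}$. Therefore $\limsup(-\log|B(x-i)|)\le a$. Since $d(x)\to\infty$, the lower bound of Lemma \ref{Best} with $y=1$ gives $2D\le a$.
\end{proof}

\begin{proof}[Necessity in Theorems \ref{T1} and \ref{T3}]
Let $\Lambda\subset\Res(q)$, where $q\in L^1(\R_+)$ and $\supp q\subset[0,\ell]$. By \eqref{west} we have $|\lambda|\ls e^{a|\Im\lambda|}$ on $\Lambda$, which gives the second condition in \eqref{adm}. Lemma \ref{Dlem} with $G=e^{-iaz}(w-1)$ gives the first one, together with $D\le\ell$. Thus
\begin{equation}\label{lD}
\ell_1(\Lambda)\ge D .
\end{equation}
If $q\in C^\infty(\R_+)$, then $K\in C^\infty(\R_+)$. Repeated integration by parts gives $|w(z)-1|\le C_N(|z|^{-1}+|z|^{-N}e^{ay})$ for every $N$ and all $z\in\Cm_-$ with $|z|\ge1$. Hence $|\Im\lambda|/\log|\lambda|\to\infty$.
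\end{proof}

The following lemma turns asymptotic bounds on $P$ and $d$ into global ones.

\begin{Lem}\label{push}
Let $\Lambda$ be a symmetric Blaschke set and let $D<M<\infty$. Let $\rho$ be a continuous function on $\R$ such that $\rho(x)=o(|x|)$ and $\rho(x)\le d(x)$ for large $|x|$. Then there are $R,T>0$ with the following property. Remove from $\Lambda$ the $\nu$ points with $|\lambda|\le R$, and add the point $-iT$ with multiplicity $\nu$ or $\nu+1$. The resulting symmetric set $\Lambda'$ satisfies
\[
P_{\Lambda'}(x)\le M,\qquad\dist(x,\Lambda')\ge\rho(x),\qquad x\in\R .
\]
\end{Lem}
\begin{proof}
Fix $M'\in(D,M)$ and $X$ such that $P\le M'$ and $d\ge\rho$ for $|x|\ge X$. These inequalities persist when points are removed. If $R$ is large, then after the removal they hold on $[-X,X]$ as well. The new point adds at most $(\nu+1)/T$ to $P$, and $|x+iT|\ge\max(|x|,T)\ge\rho(x)$ for all $x$ if $T$ is large.
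\end{proof}

\section{Gluing. Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\subsection{The main construction}
\begin{Prop}\label{glue}
Let $\Lambda$ be a symmetric Blaschke set, and let $t\in(0,1)$ and $\eta>0$ satisfy
\[
a>2DA(t)+4\eta .
\]
Let $\{R_j\}$ be a sequence of $n$ positive numbers, $4\le n\le\infty$, with $\sum_j1/R_j\le\eta$. Put
\[
\Phi(x)=\sum_j\log(1+|x|/R_j),
\]
and assume that $2\Phi(x)\le\eta t\,d(x)$ for large $|x|$. Then there is a function $w$ that belongs to $\J(\ell,N)$ for all integers $1\le N\le n-3$ and vanishes on $\Lambda$, and all of whose other zeros lie in
\begin{equation}\label{region}
\{x-iy\colon0<y\le2\Phi(x)/\eta\}.
\end{equation}
\end{Prop}
\begin{proof}
\emph{Step 1: preparation.} The function $\Phi$ is even and Lipschitz, tends to infinity, and is $o(|x|)$. Put
\[
h(x)=h_0+\Phi(x)/\eta,\qquad\text{where }h_0>1,\quad e^{3\eta h_0}\ge4e^a .
\]
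Then $h(x)+1\le td(x)$ for large $|x|$. Choose $M>D$ with $a\ge2MA(t)+4\eta$, and apply Lemma \ref{push} with $\rho=(h+1)/t$ and multiplicity $\nu$. Until Step 5, the functions $B$, $P$ and $d$ refer to the new set $\Lambda'$. Thus
\[
P(x)\le M,\qquad h(x)+1\le td(x),\qquad x\in\R,
\]
and $\Lambda'$ lies in the domain $y>h(x)+1$.

\emph{Step 2: the function $u$.} In a neighborhood of $\ol{\Cm_-}$ define
\[
\phi(z)=\prod_j(1+iz/R_j)^{-1},\qquad u(z)=\tfrac12e^{-a}\phi(z)e^{iaz}B(z).
\]
Both functions are analytic and symmetric, and $\phi$ has no zeros. For $y\ge0$ we have
\[
\max(1,|x|/R_j)\le|1+iz/R_j|\le(1+|x|/R_j)e^{y/R_j}.
\]
Hence $e^{-\Phi(x)-\eta y}\le|\phi(z)|\le1$, and $|\phi(z)|\ls(1+|x|)^{-k}$ for every finite $k\le n$. It follows that $|u(z)|\le e^{ay}$ in $\Cm_-$ and
\begin{equation}\label{small}
|u(z)|\le\tfrac12|\phi(z)|,\qquad0\le y\le1 .
\end{equation}
For $y\le td(x)$, Lemma \ref{Best} gives $|e^{iaz}B(z)|\ge e^{4\eta y}$. Therefore
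\begin{equation}\label{large}
|u(z)|\ge\tfrac12e^{-a+3\eta y-\Phi(x)}\ge2e^{2\Phi(x)},\qquad h(x)\le y\le h(x)+1 .
\end{equation}

\emph{Step 3: gluing.} For $z=x-iy\in\Cm$ put
\[
W(z)=\begin{cases}
1,&y\le0,\\
(1+u)^y,&0\le y\le1,\\
1+u,&1\le y\le h(x),\\
u\,(1+1/u)^{h(x)+1-y},&h(x)\le y\le h(x)+1,\\
u,&y\ge h(x)+1 .
\end{cases}
\]
The powers are principal values, which are well defined by \eqref{small} and \eqref{large}. The function $W$ is symmetric and locally Lipschitz, and $|W(z)|\ls e^{a\max(0,y)}$. Almost everywhere $\bar\partial W=\omega W$, where
\[
\omega=\begin{cases}
\log(1+u)\,\bar\partial y,&0<y<1,\\
\log(1+1/u)\,\bar\partial(h(x)-y),&h(x)<y<h(x)+1,\\
0,&\text{elsewhere}.
\end{cases}
\]
On the support of $\omega$ we have $|z|\ls1+|x|$. So \eqref{small} and \eqref{large} give $|\omega(z)|\ls(1+|z|)^{-k}$ for every finite $k\le n$. The Cauchy transform with respect to the area measure,
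\[
v(z)=\frac1\pi\int_\Cm\frac{\omega(\zeta)}{z-\zeta}\,dm(\zeta),
\]
is bounded and continuous, belongs to $W^{1,2}_{\rm loc}$, and solves $\bar\partial v=\omega$. Since $\omega^\sharp=-\omega$, we have $v^\sharp=v$. By Weyl's lemma,
\[
w=We^{-v}
\]
is entire. It is symmetric and satisfies $|w(z)|\ls e^{a\max(0,y)}$.

\emph{Step 4: asymptotics.} Let $N\le n-3$. We use the identity
\[
\frac1{z-\zeta}=\sum_{j=0}^N\frac{\zeta^j}{z^{j+1}}+\frac{\zeta^{N+1}}{z^{N+1}(z-\zeta)} .
\]
The functions $\zeta^j\omega$, $j\le N$, are integrable. The function $\zeta^{N+1}\omega$ is $O((1+|\zeta|)^{-2})$, so its Cauchy transform is bounded. Hence $v(z)=\sum_{j=1}^Nc_jz^{-j}+O(|z|^{-N-1})$. On $\R$ we have $w=e^{-v}$, and so $w\in\J(\ell,N)$.

\emph{Step 5: zeros.} The function $W$ does not vanish in $\ol{\Cm_+}$ or in the two closed strips where the gluing takes place. So the zeros of $w$ are the points of $\Lambda'$ and the zeros of $1+u$ in the domain $1<y<h(x)$. The latter avoid the imaginary axis, because $u(-iy)>0$ for $0\le y<d(0)$. Those of them that lie outside \eqref{region} satisfy $\Phi(x)<\eta h_0$, so they form finitely many symmetric pairs. By Lemma \ref{class}(c) we may move each of these pairs to $\pm1-i\Phi(1)/\eta$, and move the $\nu$ added copies of $-iT$ back to the removed points of $\Lambda$. The resulting function has all the required properties.
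\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Let $\Lambda$ be symmetric and admissible. By \eqref{dlog} there is $c>0$ with $d(x)\ge c\log(1+|x|)$ for large $|x|$. Take
\[
n=m+5,\qquad R_1=\dots=R_n=1,\qquad t=\tfrac12,\qquad\eta=n\max(1,2/\delta,4/c),
\]
and any $a>2DA(t)+4\eta$. Then $\Phi(x)=n\log(1+|x|)$, and Proposition \ref{glue} applies. It gives $w\in\J(\ell,m+2)$ that vanishes on $\Lambda$ and has all its other zeros in $\{0<y\le\delta\log(1+|x|)\}$. By Lemma \ref{class}(b), $w$ is the Jost function of a compactly supported $q\in C^m(\R_+)$. There are no bound states, since $w$ has no zeros in $\Cm_+$. This proves Theorem \ref{T2}.

For an arbitrary admissible $\Lambda$, let $\tilde\Lambda$ be the smallest symmetric multiset containing it. Then $P_{\tilde\Lambda}(x)\le P_\Lambda(x)+P_\Lambda(-x)$, so $\tilde\Lambda$ is admissible. Theorem \ref{T2} for $\tilde\Lambda$ completes the proof of Theorem \ref{T1}.\qed

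\subsection{Proof of Theorem \ref{T3}}
Necessity and the bound \eqref{lD} are already proved. Suppose that $P$ is bounded and $|\Im\lambda|/\log|\lambda|\to\infty$, and let $\ell>D$. Choose $t$ and $\eta$ so small that $a>2DA(t)+4\eta$. By \eqref{dlog} there is an infinite sequence $\{R_j\}_{j\ge1}$ such that
\[
R_1\ge\max(1,2/\eta),\qquad R_{j+1}\ge2R_j,\qquad d(x)\ge j^2\log(1+|x|)\ \text{ for }|x|\ge R_j .
\]
Then $\sum1/R_j\le\eta$, and for $R_j\le|x|<R_{j+1}$ we have
\[
\Phi(x)\le j\log(1+|x|)+\sum_{k>j}|x|/R_k\le d(x)/j+2 .
\]
Thus $\Phi=o(d)$. Proposition \ref{glue} gives $w\in\bigcap_N\J(\ell,N)$ that vanishes on $\Lambda$ and has no zeros in $\ol{\Cm_+}$. By Lemma \ref{class}(b), its potential is smooth and is supported in $[0,\ell]$.\qed

\begin{Rem}\label{line}
Let $q\in L^1(\R)$ be supported in $[0,\ell]$. The resonances of the operator on the whole line are the zeros in $\Cm_-$ of the Wronskian
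\[
V(z)=\psi'(z,0)+iz\psi(z,0)=2iz-\int_0^\ell q(s)e^{-izs}\psi(z,s)\,ds=2iz+O(e^{ay}).
\]
This estimate and Lemma \ref{Dlem} with $f=e^{-iaz}V/(2i(z-i))$ show that they satisfy \eqref{adm}. Conversely, the even extension of a potential on $\R_+$ has the Wronskian $2\psi(z,0)\psi'(z,0)$, so its resonances include those on the half-line. Hence Theorem \ref{T1} holds on $\R$ as well.
\end{Rem}

\section{The length of the support. Proof of Theorem \ref{T4}}
In this section and the next, $\Lambda$ is symmetric and admissible. Put $U(z)=e^{-iaz}/B(z)$, so that $U=e^{-iax}\ol B$ on $\R$. Lemma \ref{Best} gives
\begin{equation}\label{Uest}
|U(x-iy)|\le\exp\Big(-2y\big(\ell-P(x)A(y/d(x))\big)\Big),\qquad0<y<d(x).
\end{equation}

\subsection{Interpolation in the Hardy space}
Consider the condition
\begin{equation}\tag{$I_a$}
ze^{-iaz}-G(z)\ \text{ vanishes on }\Lambda\text{ for some }G\in H^2_- .
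\end{equation}
It is not affected by removing or adding finitely many points: to add one point, change $G$ by a suitable multiple of $B/(z-i)$. Let $\mathcal S$ be the set of functions $\xi(z)=\int\varphi(s)e^{-isz}\,ds$ with $\varphi\in C_c^\infty(0,\infty)$.

\begin{Lem}\label{equiv}
The following are equivalent: \textup{(i)} condition $(I_a)$; \textup{(ii)} $b'\in L^2(a,\infty)$; \textup{(iii)} the estimate
\[
\Big|\int_\R xU(x)\xi(x)\,dx\Big|\ls\|\xi\|_{L^2(\R)},\qquad\xi\in\mathcal S .
\]
\end{Lem}
\begin{proof}
The integral in (iii) equals $2\pi i\int\varphi(s)b'(s+a)\,ds$, so (ii) and (iii) are equivalent.

Put $\mathcal N=(z-i)^2H^2_-$. By the Paley--Wiener theorem, a function $f\in(x-i)^2L^2(\R)$ belongs to $\mathcal N$ exactly when $\int f\xi=0$ for all $\xi\in\mathcal S$. Also $\mathcal N\cap L^2(\R)=H^2_-$. So (iii) means that $xU-\chi\in\mathcal N$ for some $\chi\in L^2(\R)$. Writing $G=B\chi$, we see that (iii) is equivalent to
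\[
xe^{-iax}-G\in B\mathcal N\quad\text{for some }G\in L^2(\R).
\]
Since $xe^{-iax}\in\mathcal N$, any such $G$ lies in $H^2_-$. By the Riesz factorization theorem, $B\mathcal N$ consists of the functions in $\mathcal N$ that vanish on $\Lambda$. So the last condition is $(I_a)$.
\end{proof}

\begin{Lem}\label{nec}
If $\Lambda\subset\Res(q)$ for some $q\in L^2(\R_+)$ with $\supp q\subset[0,\ell]$, then $(I_a)$ holds. If $(I_a)$ holds, then $\ell\ge\max(D,E)$.
\end{Lem}
\begin{proof}
By Lemma \ref{class}(a) we have $xw(x)-x-c\in L^2(\R)$ for some constant $c$, and $w-1\in L^2(\R)$. Hence the entire function $g=z-(z-c)w$ belongs to $L^2(\R)$, and $G=e^{-iaz}g\in H^2_-$ by the Paley--Wiener theorem. The function $ze^{-iaz}-G=e^{-iaz}(z-c)w$ vanishes on $\Lambda$.

Now assume $(I_a)$. Lemma \ref{Dlem}, applied to
\[
\frac{ze^{-iaz}-G}{z-i}=e^{-iaz}+\frac{ie^{-iaz}-G}{z-i},
\]
gives $D\le\ell$. The Poisson formula and Jensen's inequality give
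\[
\sum_{\lambda\in\Lambda}|\lambda|^2e^{-4\ell|\Im\lambda|}=\sum_{\lambda\in\Lambda}|G(\lambda)|^2\le\frac1\pi\int_\R P(x)|G(x)|^2\,dx<\infty,
\]
so $E\le\ell$.
\end{proof}

\subsection{Passage to entire functions}
\begin{Prop}\label{suff}
If $\ell>D$ and $(I_a)$ holds, then $\Lambda\subset\Res(q)$ for some $q\in L^2(\R_+)$ with $\supp q\subset[0,\ell]$.
\end{Prop}
\begin{proof}
Choose $M>D$ and $d_0>1$ with $MA(1/d_0)<\ell$. Apply Lemma \ref{push} with $\rho\equiv d_0$ and multiplicity $\nu+1$. The new set $\Lambda'$ also satisfies $(I_a)$, and below $B$, $U$ and $G$ refer to it. By \eqref{Uest}, the function $U$ is analytic and bounded in the strip $0\le y\le1$, and
\[
\theta:=\sup_{x\in\R}|U(x-i)|<1 .
\]

Let $\xi\in H^2_-$ and $f\in H^2_+$. The function $f^*(z)=\ol{f(\bar z)}$ belongs to $H^2_-$. Shifting the line of integration, we get
\[
\Big|\int_\R U\xi\bar f\,dx\Big|=\Big|\int_{\R-i}U\xi f^*\,dz\Big|\le\theta\|\xi\|\,\|f\| .
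\]
Let $\Pi_\pm$ be the orthogonal projections of $L^2(\R)$ onto $H^2_\pm$. The last inequality says that $\|\Pi_-(\ol Uf)\|\le\theta\|f\|$. Since $|U|=1$ on $\R$, it follows that
\[
\|\Pi_+(\ol Uf)\|^2\ge(1-\theta^2)\|f\|^2 .
\]
So the Toeplitz operator $g\mapsto\Pi_+(Ug)$ on $H^2_+$ has an adjoint that is bounded below, and is therefore surjective.

Choose $g\in H^2_+$ with $\Pi_+(Ug)=\Pi_+(\ol BG)$. Then $\ol B(e^{-iax}g-G)\in H^2_-$, that is,
\[
e^{-iax}g-G\in BH^2_- .
\]
In particular $e^{-iax}g\in H^2_-$, so $g(z)=\int_0^a\gamma(s)e^{izs}\,ds$ with $\gamma\in L^2(0,a)$. The entire function $F=z-g$ vanishes on $\Lambda'$, because
\[
e^{-iaz}F=(ze^{-iaz}-G)-(e^{-iaz}g-G).
\]
Since $\Lambda'$ is symmetric, $F^\sharp$ vanishes on it too. Put
\[
w=\frac{F-F^\sharp}{2(z+iT)}=\frac{z-(g-g^\sharp)/2}{z+iT}.
\]
This function is entire, belongs to $\J(\ell,1)$, and vanishes on $\Lambda'$ with one copy of $-iT$ deleted. By Lemma \ref{class}(c) we may move the other $\nu$ added copies back to the removed points of $\Lambda$, and move the zeros in $\ol{\Cm_+}$ to $-i$. Lemma \ref{class}(b) finishes the proof.
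\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If the potential exists, then $b'\in L^2(a,\infty)$ by Lemmas \ref{nec} and \ref{equiv}. Conversely, let $b'\in L^2(a,\infty)$. By the same lemmas, $(I_a)$ holds and $\ell\ge D$. As $\ell\ne D$, Proposition \ref{suff} applies. Both properties persist when $\ell$ increases, so the formula for $\ell_2(\Lambda)$ follows.
\end{proof}

\section{Sharp bounds for the length. Proof of Theorem \ref{T5}}

\subsection{The inequalities}
Clearly $\ell_1\le\ell_2$. Let $w$ be the Jost function of $q\in L^1(\R_+)$ with $\supp q\subset[0,\ell]$. By \eqref{west}, the function $1-(1-w)^2$ belongs to $\J(2\ell,1)$, and it vanishes on $\Res(q)$. So $\ell_2\le2\ell_1$ by Lemma \ref{class}.

The lower bound in \eqref{bounds} is contained in Lemma \ref{nec}. For the upper bound we use the following lemma.

\begin{Lem}\label{contour}
Let $h$ be a Lipschitz function on $\R$ with $0<h<d$. If $U$ is bounded in the domain $0\le y\le h(x)$ and
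\[
\int_\R(1+x^2)\,|U(x-ih(x))|^2\,dx<\infty,
\]
then $(I_a)$ holds.
\end{Lem}
\begin{proof}
The function $U$ has no poles in this domain, and every $\xi\in\mathcal S$ decays in $\ol{\Cm_-}$ faster than any power of $|z|$. So the integral in Lemma \ref{equiv}(iii) equals the integral of $zU\xi$ over the curve $z=x-ih(x)$. On this curve $|z|\ls1+|x|$ and $|dz|\ls dx$. By the Hardy--Littlewood maximal theorem,
\[
\int_\R|\xi(x-ih(x))|^2\,dx\ls\|\xi\|^2_{L^2(\R)} .
\]
The Cauchy--Schwarz inequality now gives (iii).
\end{proof}

Let $c>c'>E$. We have $c|x-\lambda|\ge c'\beta+(c-c')|x-\alpha|$, and therefore
\begin{equation}\label{dint}
\int_\R(1+x^2)e^{-4cd(x)}\,dx\le\sum_{\lambda\in\Lambda}\int_\R(1+x^2)e^{-4c|x-\lambda|}\,dx\ls\sum_{\lambda\in\Lambda}(1+|\lambda|^2)e^{-4c'|\Im\lambda|}<\infty .
\end{equation}

Now let $\ell>\Psi(D,E)$. There are $t\in(0,1)$ and $M>D$ such that $c:=t(\ell-MA(t))>E$. In particular, $\ell>D$. For large $|x|$ and $0\le y\le td(x)$, estimate \eqref{Uest} gives $|U(x-iy)|\le e^{-2cy/t}$. By \eqref{dint}, Lemma \ref{contour} applies with $h=td$, and Proposition \ref{suff} gives $\ell_2(\Lambda)\le\ell$. This proves \eqref{bounds}. Directly from the definition, $\Psi(D,0)=D$ and $\Psi(0,E)=E$.

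\subsection{The upper bound is attained}
Fix $D,E>0$. For $k\ge1$ put
\[
\beta_k=\frac k{2E},\qquad n_k=\lceil D\beta_k\rceil,\qquad J_k=\{x\in\R\colon e^{k-1/2}\le|x|<e^{k+1/2}\}.
\]
Let $\Lambda$ consist of the points $\pm e^k-i\beta_k$, taken with multiplicity $n_k$. Points of high multiplicity were also used for the negative result in \cite{BG}. As $k\to\infty$, we have uniformly on $J_k$
\[
P(x)=\frac{n_k\beta_k}{(|x|-e^k)^2+\beta_k^2}+o(1).
\]
Hence $\Lambda$ is admissible and $D(\Lambda)=D$. The series that defines $E(\Lambda)$ is comparable to $\sum_kk\,e^{2k(1-\ell/E)}$, so $E(\Lambda)=E$.

Suppose that $\Lambda\subset\Res(q)$, where $q\in L^1(\R_+)$, $\supp q\subset[0,\ell]$, and $\ell=\theta\Psi(D,E)$ with $\theta<1$. Then
\[
\ell t\le\theta E+\theta D\artanh t,\qquad0\le t<1 .
\]
By \eqref{west}, the function $(z-i)e^{-iaz}w'(z)$ is bounded in $\Cm_-$. It has a zero of order at least $n_k-1$ at $e^k-i\beta_k$, and $n_k-1\ge\theta D\beta_k$ for large $k$. Dividing by the corresponding Blaschke factor, we obtain for $0\le t<1$
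\begin{align*}
|w'(e^k-it\beta_k)|&\ls e^{-k+at\beta_k}\Big(\frac{1-t}{1+t}\Big)^{n_k-1}\\
&\le\exp\big(-2\beta_k(E-\ell t+\theta D\artanh t)\big)\le e^{-(1-\theta)k},
\end{align*}
with a constant independent of $k$ and $t$. Since $w(e^k-i\beta_k)=0$, integration along the vertical segment gives $|w(e^k)|\ls\beta_ke^{-(1-\theta)k}\to0$. This contradicts the relation $w(e^k)\to1$. Hence $\ell_1(\Lambda)\ge\Psi(D,E)$, and by \eqref{bounds} we get $\ell_1(\Lambda)=\ell_2(\Lambda)=\Psi(D,E)$.

\subsection{The lower bound is attained}
Fix $D,E>0$ again. Let $\Lambda$ consist of the simple points $\pm e^k-ik/(2E)$ for odd $k\ge1$, and of the points $\pm e^k-ik^2$ with multiplicity $\lceil Dk^2\rceil$ for even $k\ge2$. As above, $\Lambda$ is admissible, $D(\Lambda)=D$ and $E(\Lambda)=E$. For large odd $k$ we have $P=o(1)$ on $J_k$. For large even $k$ we have $P\le D+o(1)$ and $d\ge k^2$ on $J_k$.

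Given $\ell>\max(D,E)$, choose $\eta>0$ and $t\in(0,1)$ with $\ell-2\eta>D$ and $t(\ell-\eta)>E$. Put
\[
h(x)=\min\big(td(x),\ \eta^{-1}\log(2+|x|)\big).
\]
Let $x\in J_k$ with $k$ large, and let $0\le y\le h(x)$. If $k$ is even, then $h(x)=\eta^{-1}\log(2+|x|)=o(d(x))$, and \eqref{Uest} gives $|U(x-iy)|\le e^{-2\eta y}$. If $k$ is odd, it gives $|U(x-iy)|\le e^{-2(\ell-\eta)y}\le e^{-2\eta y}$. In both cases
\[
|U(x-ih(x))|^2\le(2+|x|)^{-4}+e^{-4t(\ell-\eta)d(x)} .
\]
By \eqref{dint}, Lemma \ref{contour} and Proposition \ref{suff}, we have $\ell_2(\Lambda)\le\ell$. Thus $\ell_2(\Lambda)=\max(D,E)$, and Theorem \ref{T5} is proved.\qed

\end{document}
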